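\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\coker}{coker}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\C{\mathbb C}
\def\U{\mathbb U}
\def\L{\Lambda}
\def\D{\Delta}
\def\g{\gamma}
\def\s{\sigma}
\def\z{\zeta}
\def\e{\epsilon}
\def\n{{\bf n}}
\def\k{{\bf k}}
\def\O{{\cal O}}
\def\<{\langle}
\def\>{\rangle}
\def\reg{{\rm reg}}

\begin{document}

\title{Growth of Twisted Torsion Numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A theorem of Silver and Williams expresses the growth rate of torsion in the twisted homology of abelian covers of a link exterior as a difference of two entropies, and bounds it by Mahler measures. A short proof is given.

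One exact sequence and one determinant estimate compare the torsion with a product of values of Wada's invariant at roots of unity. No use is made of periodic points, regulators, the structure of torsion points on varieties, or the Boyd--Lawton theorem.
\end{abstract}

{\renewcommand{\thefootnote}{}\footnotetext{Mathematics Subject Classification: Primary 57K10; secondary 37B40, 11R06.}}

\section{Introduction}

When the homology of a branched cyclic cover of a knot is finite, its order is a product of values of the Alexander polynomial at roots of unity. From this formula of R.H.~Fox and Diophantine estimates going back to A.O.~Gelfond, R.~Riley \cite{riley} and F.~Gonz\'alez-Acu\~na and H.~Short \cite{gs} deduced that the exponential growth rate of the orders is the logarithmic Mahler measure of the polynomial. For a cover with infinite homology the product vanishes, and says nothing about torsion.

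D.~Silver and S.~Williams overcame this difficulty with algebraic dynamics, first for ordinary homology \cite{sw02} and then for homology twisted by a representation of a link group in ${\rm GL}_N\Z$ (Theorem 3.10 of \cite{sw}). Their argument rests on Theorem 21.1 of K.~Schmidt's book \cite{schmidt}, which gives the growth rate of the number of components of groups of periodic points. The long proof of that theorem uses both Gelfond's inequality and the entropy formula of D.~Lind, Schmidt and T.~Ward \cite{lsw}.

Other approaches followed. N.~Bergeron and A.~Venkatesh \cite{bv} treated cyclic covers by means of Reidemeister torsion and regulators. J.~Raimbault \cite{raimbault} obtained the lower bound for links, using in addition Fuglede--Kadison determinants and the Boyd--Lawton limit theorem. T.~L\^e \cite{le} found the growth rate for every finite free complex over $\Z[\Z^d]$. His proof combines Schmidt's theorem with pseudo-isomorphisms and M.~Laurent's theorem about torsion points on varieties. Laurent's theorem also underlies his estimate of regulators \cite{lereg}. V.~Dimitrov \cite{dimitrov} showed that the upper limit in these results is a limit along the lattices $r\Z^d$.

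We prove the theorem of Silver and Williams by returning to Fox's formula. The characters of the covering group at which the formula breaks down determine an ideal $J$ of the group ring. With coefficients in the quotient ring, the formula holds exactly. With coefficients in $J$, torsion is at most exponential in the rank of $J$, and that rank is small. What remains is a computation with Riemann sums.

The idea of cutting the group ring along a small set of characters is L\^e's \cite{le}. His bound for torsion contains the volume of the discarded lattice, and Laurent's theorem is needed to control that volume. The bound in Lemma \ref{det} below contains no volume, and this is the main simplification. The growth rate we obtain is a special case of Theorem 4 of \cite{le}; only the proof is offered as new.

Apart from textbook facts, we quote one result without proof, the entropy formula of \cite{lsw}. It plays no part in finding the growth rate, and serves only to rewrite the answer as a difference of entropies. Gelfond's inequality is classical, but we reprove it in the last section so that the whole computation can be checked here.

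\section{Twisted homology and torsion numbers}

Let $\ell=\ell_1\cup\cdots\cup\ell_d\subset{\mathbb S}^3$ be an oriented link with exterior $X$. Choose a Wirtinger presentation $\<x_0,\ldots,x_q\mid r_1,\ldots,r_q\>$ of $\pi_1X$ in which $x_0$ is a meridian of $\ell_1$, and let $\e:\pi_1X\to\Z^d$ be abelianization. Fix a representation $\g:\pi_1X\to{\rm GL}_N\Z$. Put $X_i=\g(x_i)$, $V=\Z^N$ and $R=\Z[\Z^d]=\Z[t_1^{\pm1},\ldots,t_d^{\pm1}]$.

The substitution $x_i\mapsto t^{\e(x_i)}X_i$ turns the Fox matrix $(\partial r_j/\partial x_i)$ and the column $(x_i-1)$ into matrices over $R$. Acting on row vectors, they are the boundary maps of the twisted chain complex
$$C:\qquad 0\to R^{qN}\xrightarrow{\ \partial_2\ }R^N\oplus R^{qN}\xrightarrow{\ \partial_1\ }R^N\to0 .$$
The first summand in the middle belongs to $x_0$. Let $c=t_1X_0-I$ be the restriction of $\partial_1$ to it, and let $b$ be $\partial_2$ followed by projection to the second summand.

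For an $R$-module $L$ we write $H_i(L)=H_i(C\otimes_RL)$. If $\L\subseteq\Z^d$ has finite index and $G=\Z^d/\L$, then $H_1(\Z[G])$ is the twisted homology $H_1(X_\L;V)$ of the corresponding cover of $X$. The order of the torsion subgroup of a finitely generated abelian group $M$ is denoted by $\tau(M)$.

\begin{definition}
The {\it twisted torsion number} of $\L$ is $b_{\L,\g}=\tau(H_1(\Z[G]))$. The length of a shortest nonzero vector of $\L$ is denoted by $\<\L\>$.
\end{definition}

The {\it order} $\D_0(M)$ of a finitely generated $R$-module is the greatest common divisor of its $0$th elementary ideal, defined up to a unit. It is multiplicative in short exact sequences, equals the determinant of a square presentation matrix when there is one, and is $1$ for a finite module (see Chapter 3 of \cite{hillman}). Put
$$D=\det b,\qquad E=\det c,\qquad W=D/E,\qquad \D=\D_0(H_1(R)),\qquad\delta=\D_0(H_0(R)).$$
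Then $D$, $W$ and $\D$ are the coloring polynomial $D_{\ell,\g}$, Wada invariant $W_{\ell,\g}$ and twisted Alexander polynomial $\D_{\ell,\g}$ of \cite{sw}. Note that $E$ is a polynomial in $t_1$ with constant term $\pm1$.

Let $f:\coker c\to H_0(R)$ be the natural surjection. As in \cite{sw}, we denote by $\s$ and $\s''$ the $\Z^d$-actions on the Pontryagin duals of $\coker b$ and $\ker f$, and by $h$ topological entropy. (A character of $\coker b$, written in coordinates, is a based twisted coloring of the link diagram.)

Let $\U\subset\C$ be the unit circle. The {\it logarithmic Mahler measure} of a nonzero Laurent polynomial $F$ is the convergent integral $m(F)=\int_{\U^d}\log|F|$, taken with respect to Haar probability measure. It is additive on products, and so extends to rational functions. It is nonnegative for $0\ne F\in R$, and $m(t-\alpha)=\log\max(1,|\alpha|)$ by Jensen's formula (see \cite{ew}).

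The following is Theorem 3.10 of \cite{sw}, together with the identification of the growth rate as $m(\D)$.

\begin{theorem}\label{main}
If $D\ne0$, then, as $\L$ ranges over the subgroups of finite index in $\Z^d$,
\begin{itemize}
\item[\rm(1)] $\displaystyle\limsup_{\<\L\>\to\infty}\frac{\log b_{\L,\g}}{|\Z^d/\L|}=m(\D)=h(\s)-h(\s'');$
\item[\rm(2)] $\displaystyle m(W)\le\limsup_{\<\L\>\to\infty}\frac{\log b_{\L,\g}}{|\Z^d/\L|}\le m(D).$
\end{itemize}
For $d=1$ the upper limit is a limit.
\end{theorem}

{\sl From now on we assume that $D\ne0$.}\medskip

The complex $C$ has the subcomplex $c:R^N\to R^N$, with quotient $b:R^{qN}\to R^{qN}$. Whenever $c\otimes L$ is injective, the long exact sequence in homology gives
\begin{equation}\label{four}
0\to H_1(L)\to\coker(b\otimes L)\to\coker(c\otimes L)\to H_0(L)\to0
\end{equation}
(compare \cite{kl}). For $L=R$ all four modules are torsion, and taking orders yields
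\begin{equation}\label{orders}
\D=W\delta,\qquad D=\D\cdot\D_0(\ker f).
\end{equation}

\begin{lemma}\label{zero}
As an abelian group, $P=H_0(R)$ is a quotient of $V$, and $t^{\pm\e(x_i)}$ acts on it through the matrix $X_i^{\mp1}$. If $d=1$, then $\delta$ is the characteristic polynomial of $t$ acting on $\bar P$, the quotient of $P$ by its $\Z$-torsion. If $d\ge2$, then $\delta=1$.
\end{lemma}

\begin{proof}
The module $P$ is generated by the classes $[v]$, $v\in V$, which satisfy $t^{\e(x_i)}[vX_i]=[v]$. This proves the first statement. If $d=1$ and $T$ is the matrix of $t$ on $\bar P$, then $tI-T$ presents $\bar P$, while the $\Z$-torsion of $P$ is finite. If $d\ge2$, let $x_j$ be a meridian of $\ell_2$. Then $P$ is a quotient of both $\coker(t_1X_0-I)$ and $\coker(t_2X_j-I)$. Hence $\delta$ divides both determinants. These are polynomials in different variables with constant term $\pm1$, so $\delta$ is a unit.
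\end{proof}

\section{Regular and singular characters}

Identify the characters of $G=\Z^d/\L$ with the points of
$$\hat G=\{\z\in\U^d:\z^\n=1\text{ for all }\n\in\L\}.$$
Evaluation identifies $\C[G]$ with the ring of functions on $\hat G$.

\begin{definition}
A character $\z$ is {\it singular} if $D(\z)E(\z)=0$, and {\it regular} otherwise. The number of singular characters is denoted by $s$. Let $J\subseteq\Z[G]$ be the ideal of elements that vanish at every regular character, and let $\O=\Z[G]/J$. Sums and products marked ``reg'' are taken over the regular characters.
\end{definition}

Both $J$ and $\O$ are free abelian groups. Since Galois conjugation permutes the singular characters, the element
$$w=\sum_{g\in G}\Big(\sum_{\z\ {\rm singular}}\z^{-g}\Big)g$$
has integer coefficients. Its value is $|G|$ at singular characters and $0$ at regular ones. Hence $w\in J$ and $(|G|-w)J=0$. It follows also that $J\otimes\C$ and $\O\otimes\C$ are the spaces of functions on the singular and on the regular characters, respectively. In particular, $J$ has rank $s$.

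\begin{lemma}\label{det}
For each $k\times l$ matrix $A$ over $R$ there is a constant $K$, independent of $\L$, such that $\tau(J^l/J^kA)\le K^s$.
\end{lemma}

\begin{proof}
Let $S$ consist of the elements of $J^l$ having a nonzero integer multiple in $J^kA$. We must bound $|S/J^kA|$. Let $A^*$ be the transpose of $A$ with each $t_i$ replaced by $t_i^{-1}$, and put $B=A^*A$. Since $J$ is an ideal, $SB\subseteq J^kA\subseteq S$.

On $J^l\otimes\C$, the map $B$ is the direct sum, over singular $\z$, of the Hermitian matrices $A(\z)^*A(\z)$. Each has the same row space as $A(\z)$. Thus $B$ is diagonalizable with image $S\otimes\C$, and $\det(B|_S)$ is the product of the nonzero eigenvalues of $B$. There are at most $ls$ of them, so
$$|S/J^kA|\le|S/SB|=\det(B|_S)\le\Big(1+\max_{z\in\U^d}\|A(z)\|^2\Big)^{ls}.\qedhere$$
\end{proof}

\begin{prop}\label{compare}
The groups $H_0(\O)$ and $H_1(\O)$ are finite. There is a constant $K\ge1$, independent of $\L$, such that
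\begin{itemize}
\item[\rm(i)] $|H_1(\O)|=|H_0(\O)|\prod_\reg|W(\z)|$;
\item[\rm(ii)] $K^{-s}|G|^{-(q+1)Ns}\,|H_1(\O)|\le b_{\L,\g}\le K^s\,|H_1(\O)|$;
\item[\rm(iii)] $|H_0(\O)|\le|G|^N\,\tau(H_0(\Z[G]))$.
\end{itemize}
\end{prop}

\begin{proof}
As endomorphisms of free abelian groups, $b\otimes\O$ and $c\otimes\O$ have the nonzero determinants $\prod_\reg D(\z)$ and $\prod_\reg E(\z)$. Hence $H_2(\O)=0$, and (\ref{four}) gives finiteness and (i).

Write $M_i=H_i(\Z[G])$. From $0\to J\to\Z[G]\to\O\to0$ we obtain the exact sequence
\begin{equation}\label{long}
0\to H_1(J)\to M_1\xrightarrow{\rho_1}H_1(\O)\to H_0(J)\to M_0\xrightarrow{\rho_0}H_0(\O)\to0.
\end{equation}
Since $H_i(J)\subseteq\coker(\partial_{i+1}\otimes J)$, Lemma \ref{det} gives $\tau(H_i(J))\le K^s$ for $i=0,1$. The upper bound in (ii) follows, because $\tau(M_1)\le\tau(H_1(J))\,|H_1(\O)|$.

Let $\beta_i$ be the rank of $M_i$. By (\ref{long}), $M_i\otimes\Q$ is a quotient of $H_i(J)\otimes\Q$. Therefore $\beta_1\le(q+1)Ns$, and $w$ acts as multiplication by $|G|$ on $M_i$ modulo torsion. Since $w$ annihilates $H_i(\O)$,
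$$|\rho_i(M_i)|\le|M_i/wM_i|\le|G|^{\beta_i}\,\tau(M_i).$$
The cokernel of $\rho_1$ is a finite subgroup of $H_0(J)$, and so has order at most $K^s$. This gives the lower bound in (ii). Finally, $\rho_0$ is onto and $\beta_0\le N$ by Lemma \ref{zero}. This gives (iii).
\end{proof}

\section{Growth of torsion numbers}

We need two published results. The first is stated in this form in the introduction of \cite{le}. The second is proved in Section \ref{gelfondsec}.

\begin{theorem}\label{entropy}{\rm\cite{lsw}}
The $\Z^d$-action on the dual of a finitely generated torsion $R$-module $M$ has topological entropy $m(\D_0(M))$.
\end{theorem}

\begin{theorem}\label{gelfond}{\rm\cite{gelfond}}
Let $\alpha\in\U$ be algebraic and not a root of unity, and let $\eta>0$. Then $|\alpha^r-1|\ge e^{-\eta r}$ for all large integers $r$.
\end{theorem}

The following consequence is well known.

\begin{lemma}\label{riemann}
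Let $F(t)$ be a nonzero Laurent polynomial with algebraic coefficients, and let $Z\subset\C$ be a finite set containing its nonzero roots. Then
$$\lim_{r\to\infty}\frac1r\sum_{\xi^r=1,\ \xi\notin Z}\log|F(\xi)|=m(F).$$
\end{lemma}

\begin{proof}
The claim is clear for monomials, so by additivity we may take $F=t-\alpha$ with $\alpha\ne0$. Restoring the omitted points other than $\alpha$ changes the sum by a bounded amount. The sum is then $\log r$ if $\alpha^r=1$, and $\log|\alpha^r-1|$ otherwise. After division by $r$ it tends to $\log\max(1,|\alpha|)$. This is evident if $|\alpha|\ne1$ or $\alpha$ is a root of unity, and follows from Theorem \ref{gelfond} in the remaining case.
\end{proof}

As $\<\L\>\to\infty$, the groups $\hat G$ become equidistributed:
\begin{equation}\label{equi}
\frac1{|G|}\sum_{\z\in\hat G}\varphi(\z)\longrightarrow\int_{\U^d}\varphi\qquad\text{for every continuous }\varphi.
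\end{equation}
Indeed, the sum vanishes for $\varphi(z)=z^\n$ with $0<|\n|<\<\L\>$, and Laurent polynomials are uniformly dense. The zeros of $DE$ form a closed null set in $\U^d$, so (\ref{equi}) implies that $s=o(|G|)$.

\begin{proof}[Proof of Theorem \ref{main}]
By (\ref{orders}) and the nonnegativity of Mahler measure, $m(W)\le m(\D)\le m(D)$. By (\ref{orders}) and Theorem \ref{entropy},
$$h(\s)-h(\s'')=m(D)-m(\D_0(\ker f))=m(\D).$$
It remains to show that the growth rate is $m(\D)$.

\medskip\noindent{\it Knots.} Let $d=1$ and $\L=r\Z$. Then $s$ is bounded, and $\O=R/(\psi)$ with $\psi=\prod_\reg(t-\z)\in\Z[t]$. In the notation of Lemma \ref{zero}, $H_0(\O)=P/\psi P$. Its order lies between $|\bar P/\psi\bar P|$ and $\tau(P)\,|\bar P/\psi\bar P|$, and
$$|\bar P/\psi\bar P|=|\det\psi(T)|=\prod_\reg|\delta(\z)|.$$
Since $W\delta=\D$, Proposition \ref{compare} (i) and (ii) give
$$\log b_{\L,\g}=\sum_\reg\log|\D(\z)|+O(\log r).$$
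As $\D$ divides $D$, Lemma \ref{riemann} applies with $Z$ the set of roots of $DE$. Hence $\frac1r\log b_{\L,\g}\to m(\D)$.

\medskip\noindent{\it Links: the upper bound.} Let $d\ge2$, so that $m(\D)=m(D)-m(E)$ by (\ref{orders}) and Lemma \ref{zero}. Proposition \ref{compare} gives
\begin{equation}\label{three}
\log b_{\L,\g}\le\sum_\reg\log|D(\z)|-\sum_\reg\log|E(\z)|+\log\tau(H_0(\Z[G]))+o(|G|)
\end{equation}
as $\<\L\>\to\infty$. We estimate the three terms in turn.

For $\eta>0$ the function $\varphi=\log\max(|D|,\eta)$ is continuous, and the first sum is at most $\sum_{\hat G}\varphi(\z)+s\max|\varphi|$. Applying (\ref{equi}) and then letting $\eta\to0$, we find that the first sum is at most $|G|(m(D)+o(1))$.

The polynomial $E$ involves only $t_1$. The homomorphism $\z\mapsto\z_1$ maps $\hat G$ onto the $r$th roots of unity, where $r\ge\<\L\>$ is the order of $t_1$ in $G$. By Lemma \ref{riemann}, the sum of $\log|E(\z)|$ over all $\z\in\hat G$ with $E(\z)\ne0$ is $|G|(m(E)+o(1))$. Passing to the regular characters removes at most $s$ terms, each bounded above by a constant. So the second sum is at least $|G|(m(E)-o(1))$.

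By Hermite's inequality (see Proposition 1.6 of \cite{lll}), $\L$ has a basis $\n_1,\ldots,\n_d$ with $\prod|\n_j|\le2^{d(d-1)/4}|G|$. Every $|\n_j|$ is at least $\<\L\>$ and $d\ge2$, so every $|\n_j|$ is $o(|G|)$. Now
$$H_0(\Z[G])=P\Big/\sum_j(t^{\n_j}-1)P,$$
and by Lemma \ref{zero}, $t^{\n_j}$ acts on $P$ through a product of $o(|G|)$ matrices $X_i^{\pm1}$. This abelian group therefore has a presentation with $N$ generators and coefficients of size at most $e^{o(|G|)}$. The order of its torsion divides any nonzero minor of largest size, and that size is at most $N$. Hence the third term is $o(|G|)$.

Thus (\ref{three}) shows that the upper limit is at most $m(D)-m(E)$.

\medskip\noindent{\it Links: the lower bound.} Choose $\k=(1,\kappa,\ldots,\kappa^{d-1})$, with the integer $\kappa$ so large that $\n\mapsto\k\cdot\n$ is injective on the exponents occurring in $D$. For $z\in\U^d$ put
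$$D_z(t)=D(z_1t^{k_1},\ldots,z_dt^{k_d}),\qquad E_z(t)=E(z_1t).$$
Up to a fixed power of $t$, $D_z$ is a polynomial of fixed degree whose leading coefficient has constant nonzero modulus. Its roots vary continuously with $z$, and by Jensen's formula so does $m(D_z)$. Fubini's theorem and translation invariance give $\int_{\U^d}m(D_z)\,dz=m(D)$ and $m(E_z)=m(E)$.

For coprime positive integers $p$ and $r$, let
$$\L=\{\n\in p\Z^d:\k\cdot\n\equiv0\bmod r\}.$$
Then $\<\L\>\ge p$ and $G\cong(\Z/p)^d\times\Z/r$. The characters of $G$ are the points $(z_1\xi^{k_1},\ldots,z_d\xi^{k_d})$ with $z_1^p=\cdots=z_d^p=\xi^r=1$, each listed once. Such a character is singular exactly when $\xi$ is a root of $D_zE_z$.

Fix $p$ and let $r\to\infty$. Then $s$ is bounded, so Proposition \ref{compare} (i) and (ii) give $\log b_{\L,\g}\ge\sum_\reg\log|W(\z)|-O(\log r)$. Lemma \ref{riemann}, applied to $D_z$ and $E_z$ for each of the $p^d$ points $z$, yields
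$$\liminf_{r\to\infty}\frac{\log b_{\L,\g}}{|G|}\ge\frac1{p^d}\sum_zm(D_z)-m(E).$$
By continuity of $m(D_z)$, the right side tends to $m(D)-m(E)$ as $p\to\infty$. Choosing a sufficiently large $r$ for each $p$ completes the proof.
\end{proof}

\begin{remark}
Lattices with one period much longer than the others are used in Section 21 of \cite{schmidt}. The device of integrating first along a direction in which the leading coefficient is a monomial goes back to \cite{lsw}. Here it takes the place of the Boyd--Lawton theorem used in \cite{le} and \cite{raimbault}.
\end{remark}

\section{Examples}

\begin{example}
Either inequality in Theorem \ref{main} (2) can be strict. Let $X_0=\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$, so that $E=t_1^2-3t_1+1$ and $m(E)>0$. For the trivial knot, $D=\D=1$, and the growth rate $0$ exceeds $m(W)=-m(E)$. The difference is supplied by the factor $|H_0(\O)|$ in Proposition \ref{compare}. For the Hopf link with $X_1=I$, we have $D=E$ and $\D=1$, and the growth rate $0$ is less than $m(D)$.
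\end{example}

\begin{example}
For the trivial knot and the trivial representation of rank one, $\coker b$ and $\ker f$ vanish, while $H_1(X_\L;V)\cong\Z$. So $H_1(X_\L;V)$ need not be a direct summand of $\coker b\otimes\Z[G]$, although the proof in the preprint \cite{sw} asserts that it is. No such splitting is used above.
\end{example}

\section{Gelfond's inequality}\label{gelfondsec}

The argument below is Laurent's method of interpolation determinants \cite{laurent}, with the zero estimate of Laurent, M.~Mignotte and Y.~Nesterenko \cite{lmn}. Since no explicit bound is wanted, the parameters can be chosen crudely.

\begin{proof}[Proof of Theorem \ref{gelfond}]
Write $\alpha=e^{2\pi i\theta}$ with $\theta\in(0,1)$ irrational. If the theorem fails, there are reduced fractions $a/r\in[0,1]$, with $r$ arbitrarily large, such that $|\theta-a/r|<e^{-\eta r}$. Put $u=\lfloor r^{1/9}\rfloor$ and $M=u^4$. Consider the $M$ monomials $z^ky^l$ with $0\le k<u^3$ and $0\le l<u$, and the points
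$$(z,y)=(n+ja/r,\ \alpha^j),\qquad0\le n,j<2u^2.$$

No nontrivial linear combination of the monomials vanishes at all these points. Suppose that $\sum_{\mu=1}^vQ_\mu(z)y^{l_\mu}$ does, where $1\le v\le u$, the $l_\mu$ are distinct, and the $Q_\mu$ are nonzero. The determinant of
$$\big(Q_\mu(z+ja/r)\,\alpha^{jl_\mu}\big)_{0\le j<v,\ 1\le\mu\le v}$$
is a polynomial in $z$ of degree less than $u^4$. It is nonzero, since its top coefficient is a nonzero multiple of the Vandermonde determinant of the distinct numbers $\alpha^{l_\mu}$. But at $z=n+j'a/r$ with $0\le n,j'<u^2$, the matrix annihilates the column $(\alpha^{j'l_\mu})_\mu$. These $u^4$ values of $z$ are distinct because $u^2\le r$, which is impossible.

We can therefore choose $M$ of the points, say $(z_\nu,\alpha^{j_\nu})$, such that
$$\Theta=\det\big(z_\nu^k\,\alpha^{j_\nu l}\big)_{\nu,(k,l)}\ne0.$$
Note that $0\le z_\nu<4u^2$ and $\log r=O(\log u)$. The number $r^{u^7}\Theta$ is an integer polynomial in $\alpha$, of degree at most $2u^7$, whose coefficients have absolute sum at most $M!\,(4u^2r)^{u^7}$. Multiplying by the $2u^7$th power of a denominator of $\alpha$, we get a nonzero algebraic integer in $\Q(\alpha)$ whose conjugates all have modulus at most $e^{O(u^7\log u)}$. Its norm has modulus at least $1$, so
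\begin{equation}\label{liouville}
|\Theta|\ge e^{-O(u^7\log u)}.
\end{equation}

Now consider the entire function $\Phi(x)=\det\big((xz_\nu)^ke^{2\pi ilxz_\nu}\big)$. Expand each column in powers of $x$. The coefficient of $x^n$ in any column is a multiple of the vector $(z_\nu^n)_\nu$, so a choice of powers contributes only if they are distinct. Hence $\Phi$ vanishes at $0$ to order at least $M(M-1)/2$. On $|x|=2$ the entries are bounded by $(8u^2)^{u^3}e^{16\pi u^3}$, and the maximum principle gives
$$|\Phi(1)|\le2^{-M(M-1)/2}\,e^{O(u^7\log u)}.$$
Finally, $|\alpha^{j_\nu l}-e^{2\pi ilz_\nu}|\le4\pi u^3e^{-\eta r}$. Comparing the two determinants term by term,
$$|\Theta-\Phi(1)|\le e^{-\eta r}\,e^{O(u^7\log u)}.$$
Since $M^2=u^8$ and $r\ge u^9$, the last two estimates contradict (\ref{liouville}) when $r$ is large.
\end{proof}

\end{document}
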